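\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\vn}{\mathcal{V}_n}
\newcommand{\rr}{\mathcal{R}}
\newcommand{\an}{{\alpha_n}}
\newcommand{\ep}{\epsilon}
\newcommand{\vt}{\vartheta}
\newcommand{\btau}{\boldsymbol{\tau}}
\newcommand{\inc}[1]{\mathbf{1}\{#1\}}

\begin{document}
\title[Exact Conditions For Extremal Aging]{Necessary And Sufficient Conditions For Extremal Aging In Trap Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
G\"un \cite{Gun} gave sufficient conditions under which a trap model with vanishing tail index has a clock process converging to an extremal process, and exhibits extremal aging, in almost every environment. We replace them by conditions that are necessary and sufficient. The characterization of $J_1$ convergence of the clock holds on arbitrary graphs. Under a rough estimate on the Green's function, which we show to be automatic on vertex-transitive graphs, we characterize both $M_1$ convergence and aging in the annealed sense, in probability and almost surely, by conditions on the range of the walk alone. On transitive graphs of bounded degree the almost sure criterion reduces to two explicit series. For the Random Energy Model we determine exactly on which scales below equilibrium extremal aging holds almost surely.
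\end{abstract}
\maketitle

\section{Introduction}

A disordered system is said to age if the time it needs to forget its state grows with the time it has already been running. Trap models are the simplest Markov processes with this property. Each vertex $x$ of a graph carries a random depth $\tau_x$. The process $X$ stays at $x$ for an exponential time of mean $\tau_x$ and then jumps to a uniformly chosen neighbor. It is thus the simple random walk $Y$, run according to the \emph{clock process} $S(k)=\sum_{i<k}\tau_{Y(i)}e_i$, where the $e_i$ are standard exponential variables. Aging is measured by the probability, given the depths, that $X$ occupies the same vertex at two distant times.

For depths with tail index $\alpha\in(0,1)$, Ben Arous and \v{C}ern\'y \cite{BC08} found potential theoretic conditions under which the clock converges to a stable subordinator and aging follows the arcsine law. G\"un \cite{Gun} adapted this scheme to sequences of graphs on which the index $\an$ tends to $0$. Under four conditions, A--D, he obtains almost sure convergence of the $\an$-th power of the rescaled clock to an extremal process, in general in the $M_1$ topology. Under two more, Conditions 1 and 2, he obtains \emph{extremal aging}: the correlation between the times $a^{1/\an}t_n$ and $b^{1/\an}t_n$ tends to $a/b$.

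Our goal is to decide exactly when these conclusions hold. Let $b_n$ be the density of deep traps, and suppose that the Green's function is known up to a factor $e^{o(1/\an)}$, which is the precision to which the time scale $t_n$ matters. We show that annealed extremal aging then always holds. It holds in probability if and only if two independent walks share a vanishing fraction of the first $O(1/b_n)$ vertices they discover. It holds almost surely if and only if the hitting probabilities satisfy an exponential moment bound, which we call Condition Q. In each of the three senses, the clock converges if and only if, in addition, the range obeys a law of large numbers. We also characterize almost sure $J_1$ convergence with no assumption on the Green's function. As a consequence, Conditions B, 1 and 2 of \cite{Gun} can be deleted and $M_1$ can always be replaced by $J_1$ there, while the condition $\sum_nb_n<\infty$ has to be added.

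The main difficulty is the necessity of Condition Q. We bound the probability of an atypical environment from below by planting additional traps. Almost sure convergence forces every planting that the walk is likely to notice to have a large entropy. The minimax theorem turns this statement about all plantings into a single bound on hitting probabilities, much as in the duality theory of extremal length. The resulting criterion resembles Prokhorov's criterion for the strong law of large numbers.

Let us describe the closest earlier work. Extremal aging was found for the SK and $p$-spin models by Ben Arous and G\"un \cite{BG12}, and for critical trees in \cite{CFK13}. Bovier, Gayrard and \v{S}vejda \cite{BGS13} give abstract sufficient conditions, which allow correlated depths and have to be checked in the given environment. The idea of using a law of large numbers for the range to get annealed limits, and intersections of two ranges to get limits in probability, is due to Fontes and Mathieu \cite{FM14}. They prove sufficiency on $\Z^d$ for fixed $\alpha\in(0,1)$. For slowly varying tails on $\Z$, the comparison of the clock with the deepest trap in the range and localization at the first deep traps appear in \cite{CM15,Mu15}. For the Random Energy Model (REM) with $\alpha>0$, Gayrard \cite{Gay10} treats scales up to equilibrium, with almost sure statements when $b_n2^n\gg\log n$; see also \cite{GH19}. We know of no earlier necessary and sufficient condition for almost sure extremal aging on general graphs.

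Section \ref{scClock} contains the conditions and the results on the clock process. Section \ref{scAging} is about aging. In Section \ref{scTrans} we evaluate the criteria on transitive graphs and for the REM.

\section{Convergence of the clock process}\label{scClock}

Let $\mathcal G_n$ be connected, locally finite simple graphs, finite or infinite, with vertex sets $\vn$ and roots $0$. For each $n$ the depths $\btau=(\tau_x)_{x\in\vn}$ are positive and i.i.d. As in \cite{Gun}, the landscapes for different $n$ are independent. We write $P,E$ for their law and expectation. Let $Y_n$ be the simple random walk on $\mathcal G_n$ and
\[
S_n(u)=\sum_{i<\lfloor u\rfloor}\tau_{Y_n(i)}e_i,\qquad X_n(t)=Y_n(k)\ \text{ for }S_n(k)\le t<S_n(k+1).
\]
Given $\btau$, the law of the walk started at $x$ and of the $e_i$ is $\pp_x$, with expectation $\E_x$, and $\pp=\pp_0$. The annealed law is $\mathbf P=P\otimes\pp$.

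The assumption on the landscape is that of \cite{Gun}.

\medskip
\noindent{\bf Condition A:} There are positive sequences $\an\to0$, $b_n\to0$ and $g_n$ such that $\xi_x=(\tau_x/g_n)^\an$ satisfies, for all $u>0$,
\begin{align}
b_n^{-1}P(\xi_x>u)&\longrightarrow1/u,\label{A1}\\
P(\xi_x>u)&\le Cb_n/u.\label{A2}
\end{align}

We assume throughout that \eqref{A1} holds and that $b_n|\vn|\to\infty$, so that there are many deep traps. Given $f_n\ge1$ and $r_n>0$, put
\[
t_n=f_ng_n,\qquad t_n(u)=u^{1/\an}t_n,\qquad \bar S_n(s)=\Big(\frac{S_n(sr_n)}{t_n}\Big)^\an .
\]
Let $D_u=\{x:\xi_x>u\}$, and let $H(A)$ be the hitting time of $A$ by $Y_n$.

Let $x_1,x_2,\dots$ be the vertices in the order in which $Y_n$ discovers them. We use two parametrizations of the range,
\[
\rr(k)=\{Y_n(i):i<\lfloor k\rfloor\},\qquad \rr^T=\{x_j:j\le T/b_n\},
\]
and set $\rho_n(s)=b_n|\rr(sr_n)|$. Let $\theta^T$ be the first step at which $Y_n$ is outside $\rr^T$. Thus $\rho_n(s)\le T$ if and only if $\lfloor sr_n\rfloor\le\theta^T$. Let $\ell^T_x$ be the number of visits to $x$ before $\theta^T$, and let $G^T_n(x)=\E_x\ell^T_x$.

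\medskip
\noindent{\bf Condition G:} For all $T>0$, $\ \sup_x\big|(G_n^T(x)/f_n)^\an-1\big|\to0$.
\medskip

This is a version of Condition B of \cite{Gun} raised to the power $\an$. We prove in Section \ref{scTrans} that it holds on all transitive graphs. If $\an\log b_n\to0$, it holds with $f_n=1$ on \emph{all} graphs, because the expected time to visit $m$ distinct vertices is at most $Cm^3$ \cite{BF96}.

We now state the criteria. \emph{Weights} are $[0,1]$-valued functions $w_n$ of the path of $Y_n$, not depending on $\btau$, with $\E w_n\to1$. A positive sequence $\lambda_n$ is \emph{admissible} if $\sum_ne^{-\ep\lambda_n}<\infty$ for all $\ep>0$. For a given $T$ let
\[
h_x=\pp(x\in\rr^T),\qquad h^w_x=\E[w_n\inc{x\in\rr^T}],\qquad \psi(s)=e^s-1-s .
\]
The function $h$ has finite support and $b_n\sum_xh_x\le T$.

\medskip
\noindent{\bf Condition R:} For all $s>0$, $\rho_n(s)\to s$ in probability.

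\medskip
\noindent{\bf Condition I:} For all $T>0$, $\ b_n\sum_xh_x^2\to0$.

\medskip
\noindent{\bf Condition Q:} For all $T>0$ there are weights $w_n$, an admissible sequence $\lambda_n$ and deterministic sets $B_n\subset\vn$ such that
\[
\sum_nb_n|B_n|<\infty,\qquad b_n\sum_{x\notin B_n}\psi(\lambda_nh^w_x)=o(\lambda_n).
\]

These three conditions involve the landscape only through $b_n$. The sum $\sum_xh_x^2$ is the expected size of the intersection of two independent copies of $\rr^T$. One more condition is needed when G is not assumed. For $T>0$ and $0<u<v$ let
\begin{equation}\label{chi}
\chi_x=1\wedge\frac{\ell^T_x\,\tau_x\inc{\xi_x\le u}}{t_n(v)} .
\end{equation}

\noindent{\bf Condition S:} For all $T>0$ and $0<u<v$ there are weights $w_n$ such that $\sum_x\E[w_n\chi_x]\to0$, $P$-a.s.
\medskip

The term indexed by $x$ depends only on $\tau_x$, so this is a strong law for independent summands.

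Let $W(s)$ be the largest second coordinate among the points with first coordinate at most $s$ of a Poisson process of intensity $ds\,u^{-2}du$ on $(0,\infty)^2$. This is the extremal process generated by $e^{-1/u}$. A bounded function $F_n(\btau)$ can converge to a constant in three \emph{modes}: in the annealed sense, meaning that $EF_n$ converges; in $P$-probability; or $P$-a.s. We say that $\bar S_n\Rightarrow W$ in a given mode and topology if $\E\varphi(\bar S_n)$ converges in that mode to the expectation of $\varphi(W)$, for every $T$ and every bounded continuous $\varphi$ on $D([0,T])$.

\begin{theorem}\label{thm1}
Assume Conditions A and G. Then $\bar S_n\Rightarrow W$ in the $M_1$ topology
\begin{itemize}
\item[(i)] in the annealed sense if and only if R holds;
\item[(ii)] in probability if and only if R and I hold;
\item[(iii)] almost surely if and only if R and Q hold.
\end{itemize}
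In each case, the convergence also holds in $J_1$ if and only if $\an\log f_n\to0$.
\end{theorem}

The requirement $\an\log f_n\to0$ is Condition D(ii) of \cite{Gun}. In that regime we need neither G nor \eqref{A2}.

\begin{theorem}\label{thm2}
Assume \eqref{A1} and $\an\log f_n\to0$. Then $\bar S_n\Rightarrow W$ almost surely in the $J_1$ topology if and only if R, Q and S hold.
\end{theorem}

\begin{remark}
Independence in $n$ is used only for the necessity of Q and S. These conditions are sufficient under every coupling of the landscapes. Without G, we do not characterize convergence in $M_1$ alone.
\end{remark}

The rest of the section is devoted to the proofs. We call an event \emph{negligible} if its $\pp$-probability tends to $0$ in the mode under consideration. We often use the following \emph{diagonal argument}: if $a_n(\ep)\ge0$ is summable in $n$ for every small $\ep>0$, then $a_n(\ep_n)$ is summable for some $\ep_n\to0$.

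Call a $[0,1]$-valued variable a \emph{$(T,u)$-observable} if it is a function of $Y_n$ and of $(\xi_x\inc{\xi_x>u})_{x\in\rr^T}$.

\begin{lemma}\label{selfav}
If $\Gamma_n$ are $(T,u)$-observables, then $\E\Gamma_n-E\E\Gamma_n\to0$ in probability under I, and almost surely under Q.
\end{lemma}

\begin{proof}
Replacing $\xi_x$ by an independent copy $\xi_x'$ changes $\E\Gamma_n$ by at most $h_x\inc{\xi_x\vee\xi'_x>u}$. By the Efron--Stein inequality, the variance of $\E\Gamma_n$ is at most $P(\xi_0>u)\sum_xh_x^2$. This proves the first claim.

Assume Q. Let $F_n$ be $\E[w_n\Gamma_n]$, evaluated with $\xi_x$ replaced by $0$ for $x\in B_n$. Then $|F_n-\E\Gamma_n|\le1-\E w_n$ unless $B_n$ meets $D_u$, which has summable probability. Reveal the $\xi_x$, $x\notin B_n$, one at a time. By Jensen's inequality and symmetrization, the martingale increment $\Delta_x$ of $F_n$ satisfies
\[
E[e^{\pm\lambda_n\Delta_x}\mid\text{past}]\le E\cosh\big(\lambda_nh_x^w\inc{\xi_x\vee\xi_x'>u}\big)\le1+2P(\xi_0>u)\psi(\lambda_nh^w_x).
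\]
Hence $P(|F_n-EF_n|>\ep)\le2e^{-\ep\lambda_n+o(\lambda_n)}$, which is summable.
\end{proof}

Let $M_n(T)=\max_{x\in\rr^T}\xi_x$, with $\max\emptyset=0$. Under $\mathbf P$ the variables $\xi_{x_j}$ are i.i.d.\ and independent of $Y_n$. By \eqref{A1}, the points $(b_nj,\xi_{x_j})$ converge to the Poisson process defining $W$, and
\begin{equation}\label{maxconv}
M_n\Rightarrow W\quad\text{in }J_1
\end{equation}
in the annealed sense \cite[Chapters 3 and 4]{Res}. Apply Lemma \ref{selfav} to bounded Lipschitz functions of $M_n\vee u$ and let $u\to0$. This shows that \eqref{maxconv} holds in probability under I, and almost surely under Q.

The next two results compare the clock with $M_n$. The first says that a deep trap holds the process for long enough.

\begin{lemma}\label{deep}
On every graph, and for all $k>0$,
\begin{equation}\label{submult}
\pp_x(\ell^\delta_x\le k)\le k/G^\delta_n(x).
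\end{equation}
Assume G, and fix $\delta>0$ and $0<v<u$. Uniformly over all landscapes and all $x\in D_u$, with $\pp_x$-probability tending to one, $X_n$ spends more than $t_n(v)$ at $x$ before step $\theta^\delta$. Consequently, uniformly over all landscapes,
\begin{equation}\label{lower}
\pp\big(M_n(T)>u,\ S_n(\theta^{T+\delta})\le t_n(v)\big)\longrightarrow0 .
\end{equation}
\end{lemma}

\begin{proof}
Write $\ell=\ell^\delta_x$. For an integer $k\ge1$, the event $\{\ell>k\}$ says that the first $k$ excursions from $x$ are finite and together visit at most $\delta/b_n$ vertices. Hence $\pp_x(\ell>jk)\le\pp_x(\ell>k)^j$. Summing over $j$ gives $\E_x\ell\le k/\pp_x(\ell\le k)$, and \eqref{submult} follows.

Let $\eta=(v/u)^{1/(2\an)}$. The time in question is $\tau_x$ times a sum of $\ell$ standard exponentials. If it is at most $t_n(v)$, that sum is at most $\eta^2f_n$. Then either $\ell\le\eta f_n$ or the sum is at most $\eta\ell$. By \eqref{submult} and Chernoff's bound, this has probability at most $\eta f_n/G^\delta_n(x)+e\eta$, which tends to $0$ by G. The strong Markov property at $H(D_u)$ gives \eqref{lower}.
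\end{proof}

The time spent in shallow traps is
\[
\Sigma_n(T,u)=\sum_{i<\theta^T}\tau_{Y_n(i)}e_i\inc{\xi_{Y_n(i)}\le u}.
\]

\begin{proposition}\label{shallow}
Assume A and G. Then, in probability,
\begin{equation}\label{upper}
\pp\big(\Sigma_n(T,u)>t_n(v)\big)\longrightarrow0\qquad\text{for all $T>0$ and $0<u<v$.}
\end{equation}
Under Q the convergence is almost sure.
\end{proposition}

\begin{proof}
Given weights $w_n$, let $\sigma$ be the first $k$ for which $\E[w_n\mid Y_n(0),\dots,Y_n(k)]<1/2$. Doob's inequality gives $\pp(\sigma<\infty)\le2(1-\E w_n)$. By the strong Markov property,
\[
\E[\ell^T_x;\sigma=\infty]\le\pp\big(H(\{x\})<\theta^T\wedge\sigma\big)\,G^T_n(x)\le2h^w_xG^T_n(x).
\]
Let $k_x=(\xi_x/u)^2\inc{\xi_x\le u}\in[0,1]$. By \eqref{A2}, $Ek_x\le C_1b_n$ with $C_1=2C/u$. For $\an\le1/2$ we have $\tau_x\inc{\xi_x\le u}\le u^{1/\an}g_nk_x$. Markov's inequality gives
\[
\pp\big(\Sigma_n(T,u)>t_n(v)\big)\le2(1-\E w_n)+2\Big(\frac uv\Big)^{1/\an}\sup_y\frac{G^T_n(y)}{f_n}\sum_xh^w_xk_x .
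\]
The factor in front of the sum tends to $0$ by G. The sum has mean at most $C_1T$, so the choice $w_n=1$ proves the first claim.

Under Q we show that the sum is almost surely bounded in $n$. The contribution of $B_n$ has summable mean. For the other vertices, convexity gives
\[
\log E\exp\Big(\lambda_n\sum_{x\notin B_n}h^w_xk_x\Big)\le C_1b_n\sum_{x\notin B_n}(e^{\lambda_nh^w_x}-1)\le(C_1T+o(1))\lambda_n .
\]
So their contribution exceeds $C_1T+1$ with summable probability.
\end{proof}

We turn to necessity. The following lemma produces the weights in Q and S.

\begin{lemma}\label{dual}
For each $n$ let $\mathcal Q_n$ be a convex set, and let $I:\mathcal Q_n\to[0,\infty)$ be a convex function vanishing at some point $o$. Let $\Theta(q)\ge0$, $q\in\mathcal Q_n$, be bounded functions of $Y_n$ that depend affinely on $q$. Put
\[
\Lambda_n(\ep)=\inf\{I(q):\E[1\wedge\Theta(q)]\ge\ep\},
\]
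and suppose that $\sum_ne^{-\Lambda_n(\ep)}<\infty$ for all small $\ep>0$. Then there are weights $w_n$ and an admissible sequence $\lambda_n$ such that
\[
\sup_{q\in\mathcal Q_n}\big(\lambda_n\E[w_n\Theta(q)]-I(q)\big)=o(\lambda_n).
\]
\end{lemma}

\begin{proof}
Replacing $q$ by $\ep q+(1-\ep)o$ shows that $\Lambda_n(\ep^2)\le\ep\Lambda_n(\ep)$. The diagonal argument gives $\ep_n\to0$ with $\sum_ne^{-\ep_n\Lambda_n(\ep_n)}<\infty$. Then $\lambda_n=n\wedge\Lambda_n(\ep_n)$ is admissible, after changing finitely many terms. Distinguishing whether or not $\E[1\wedge\Theta(q)]\ge\ep_n$, we get for all $q$
\[
\min_w\big(\lambda_n\E[1-w+w\Theta(q)]-I(q)\big)=\lambda_n\E[1\wedge\Theta(q)]-I(q)\le\ep_n\lambda_n .
\]
Here $w$ runs over the $[0,1]$-valued functions of $Y_n$, a convex and weakly compact subset of $L^2$. The minimized expression is affine and weakly continuous in $w$, and concave in $q$. By the minimax theorem \cite{Fan}, a single $w_n$ satisfies
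\[
\lambda_n\E[1-w_n]+\sup_q\big(\lambda_n\E[w_n\Theta(q)]-I(q)\big)\le\ep_n\lambda_n .
\]
Taking $q=o$ shows that the supremum is nonnegative. So both terms are $o(\lambda_n)$.
\end{proof}

We also need a variance bound. Take finitely many independent variables indexed by vertices and independent of $Y_n$. Let $\eta_x\in[0,1]$ be a function of $Y_n$ and of the variable at $x$, such that always $\E\eta_x\le\delta$. Then
\begin{equation}\label{var}
\operatorname{Var}\Big(\E\Big[1-\prod_x(1-\eta_x)\Big]\Big)\le\delta .
\end{equation}
Indeed, deleting the factor $x$ lowers this quantity by $\E[\eta_x\prod_{y\ne x}(1-\eta_y)]$. These numbers are at most $\delta$ and their sum is at most $1$, so \eqref{var} follows from the Efron--Stein inequality.

Given a finite set $A\subset\vn$ and marks $(\zeta_x)_{x\in A}$, let $\btau^A$ be the landscape in which $\xi_x$ is replaced by $\xi_x\vee\zeta_x$ for $x\in A$. Put $\pi(A)=\pp(\rr^T\cap A\ne\emptyset)$. We say that functions $F_n(\btau)\in[0,1]$ are \emph{$T$-sensitive at} $F\in[0,1]$ if there are $c>0$ and $0<u_1<u_2$ such that
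\begin{equation}\label{sens}
EF_n(\btau^A)\le F-c\,\pi(A)+o(1),
\end{equation}
uniformly over deterministic sets $A$ and marks in $(u_1,u_2]$.

\begin{proposition}\label{nec}
Let $F_n$ be $T$-sensitive at $F$. If $F_n\to F$ in probability, then I holds for this $T$. If $F_n\to F$ almost surely, then Q holds for this $T$.
\end{proposition}

\begin{proof}
Let $\Delta_n(\ep)=P(F_n\le F-c\ep/4)$. It tends to $0$ in the first case. In the second case it is summable, by independence and the Borel--Cantelli lemma.

\emph{Step 1: planting.} Fix $0<\eta<\min\{1/4,\,1/u_1-1/u_2\}$. For large $n$ we can realize $\xi_x$ as the maximum of an independent variable and of $N_x$ i.i.d.\ marks in $(u_1,u_2]$, where $N_x$ is Poisson with mean $\eta b_n$. To see this, let $K$ be the distribution function of $\xi_x$, and let $K_1(y)=K((y\vee u_1)\wedge u_2)/K(u_2)$ for $y\ge0$. For $0<p\le1$, both $K/K_1^p$ and $K_1^p$ are distribution functions. The latter is that of the maximum of a Poisson process on $(u_1,u_2]$ with total mass $p\log(K(u_2)/K(u_1))\sim pb_n(1/u_1-1/u_2)$.

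Let $\vt:\vn\to[0,\infty)$ have finite support. Independently add $N'_x$ further marks at each $x$, where $N_x'$ is Poisson with mean $\eta b_n\vt_x$. The resulting landscape is $\btau^A$ with $A=\{x:N'_x>0\}$. The law of the enlarged configuration has density
\[
L(N)=\prod_x(1+\vt_x)^{N_x}e^{-\eta b_n\vt_x}
\]
with respect to the original law. Hence
\[
\Delta_n(\ep)=E\Big[\inc{F_n(\btau^A)\le F-c\ep/4}\,L(N)^{-1}\prod_x(1+\vt_x)^{-N'_x}\Big].
\]
Condition on the added marks and suppose that $\pi(A)\ge\ep$. For $n\ge n_0(\ep)$, the conditional mean of $F_n(\btau^A)$ is at most $F-c\ep/2$ by \eqref{sens}. So the indicator equals one with probability at least $c\ep/4$. Since $EL(N)=1$, the probability that $L(N)>8/(c\ep)$ is at most $c\ep/8$. Therefore, for all $\vt$ and $n\ge n_0(\ep)$,
\begin{equation}\label{plant}
\Delta_n(\ep)\ge\Big(\frac{c\ep}8\Big)^2E\Big[\prod_x(1+\vt_x)^{-N'_x};\ \pi(A)\ge\ep\Big].
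\end{equation}

\emph{Step 2: one trap.} Let $0<\ep<1$, $B=\{x:h_x>\ep\}$ and $\vt=\mathbf 1_B/(\eta b_n|B|)$. With probability $1/e$ exactly one mark is added, and then $\pi(A)>\ep$. By \eqref{plant},
\[
\Delta_n(\ep)\ge\frac1e\Big(\frac{c\ep}8\Big)^2\frac{\eta b_n|B|}{1+\eta b_n|B|}.
\]
Thus $b_n|B|\to0$. As $b_n\sum_xh_x^2\le b_n|B|+\ep T$, Condition I follows. In the almost sure case we also obtain
\begin{equation}\label{ser1}
\sum_nb_n\#\{x:h_x>\ep\}<\infty\qquad\text{for all }\ep>0.
\end{equation}

\emph{Step 3: many traps.} Consider the almost sure case, and put
\[
\Theta(\vt)=b_n\sum_{x\in\rr^T}\vt_x,\qquad I(\vt)=b_n\sum_x\Phi(\vt_x),
\]
where $\Phi(y)=(1+y)\log(1+y)-y$. Let $\ep\le\eta^2/64$. Suppose that $\vt$ vanishes on $\{h>\ep^3\}$ and that $\E[1\wedge\Theta(\vt)]\ge\ep$. Then $\pi(A)$ has mean $\E[1-e^{-\eta\Theta(\vt)}]\ge\eta\ep/2$. Its variance is at most $\ep^3$, by \eqref{var} with $\eta_x=\inc{x\in\rr^T\cap A}$. So $\pi(A)\ge\eta\ep/4$ with probability at least $3/4$.

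Since $y\log(1+y)\le2\Phi(y)$, the variable $\sum_xN'_x\log(1+\vt_x)$ has mean at most $I(\vt)/2$. It is therefore at most $I(\vt)$ with probability at least $1/2$. Now \eqref{plant} gives $\Delta_n(\eta\ep/4)\ge c(\ep)e^{-I(\vt)}$, with $c(\ep)>0$. If $\Lambda^*_n(\ep)$ denotes the infimum of $I$ over all such $\vt$, we have shown that
\begin{equation}\label{ser2}
\sum_ne^{-\Lambda^*_n(\ep)}<\infty\qquad\text{for all small }\ep>0.
\end{equation}

\emph{Step 4: duality.} By \eqref{ser1} there are $\delta_n\to0$ such that $B_n=\{h>\delta_n\}$ satisfies $\sum_nb_n|B_n|<\infty$. Let $\mathcal Q_n$ consist of those $\vt$ that vanish on $B_n$. Then $\Lambda_n(\ep)\ge\Lambda^*_n(\ep)$ for large $n$, so Lemma \ref{dual} applies. Since $\sup_{y\ge0}(sy-\Phi(y))=\psi(s)$ for $s\ge0$, the supremum in that lemma equals $b_n\sum_{x\notin B_n}\psi(\lambda_nh^w_x)$. This is Q.
\end{proof}

\begin{remark}
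Condition Q is equivalent to \eqref{ser1} and \eqref{ser2} for all $T$, a form that involves no auxiliary choices. One direction is Step 4. For the other, apply Lemma \ref{selfav} and Steps 1--3 to $F_n=\pp(M_n(T)\le1)$, which is $T$-sensitive at $e^{-T}$ with marks in $(1,2]$.
\end{remark}

The last two lemmas concern the $J_1$ topology. Neither uses G.

\begin{lemma}\label{J1a}
Assume R and $\an\log f_n\to0$. If \eqref{maxconv} and \eqref{upper} hold in some mode, then $\bar S_n\Rightarrow W$ in $J_1$ in that mode.
\end{lemma}

\begin{proof}
By R and monotonicity, $\rho_n$ converges to the identity locally uniformly in probability. So $M_n\circ\rho_n\Rightarrow W$ in $J_1$ \cite[Section 13.2]{Whitt}. Let $v<u<v'$. For every $T$,
\[
\pp\big(S_n(H(D_u))>t_n(v')\big)\le\pp(M_n(T)\le u)+\pp\big(\Sigma_n(T,u)>t_n(v')\big).
\]
Letting $T\to\infty$ shows that the event on the left is negligible. The first holding time in $D_u$ is at most $t_n(v)$ with probability at most $f_n(v/u)^{1/\an}\to0$. Outside these two events, and for all $s$ at once, $M_n(\rho_n(s))\le u$ implies $\bar S_n(s)\le v'$, and $M_n(\rho_n(s))>u$ implies $\bar S_n(s)>v$. Using a fine finite grid of levels $u$, we see that $\bar S_n-M_n\circ\rho_n\to0$ locally uniformly in probability.
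\end{proof}

\begin{lemma}\label{J1b}
Suppose that $\bar S_n\Rightarrow W$ in $J_1$, either under $\mathbf P$, or under $\pp$ for a fixed sequence of landscapes. Under the same law, for $0<a<b$ and $s>0$:
\begin{itemize}
\item[(a)] $\tau_{X_n(t_n(a))}>t_n(a)$ with probability tending to one;
\item[(b)] $f_n^{-\an}M_n(\rho_n(s))\Rightarrow W(s)$;
\item[(c)] the probability that $X_n(t_n(a))=X_n(t_n(b))$ tends to $a/b$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $y_n(a)$ and $y(a)$ be the first values above $a$ of $\bar S_n$ and $W$. Almost surely $W$ passes from strictly below $a$ to strictly above $a$ in one jump. So $J_1$ convergence gives $y_n(a)\Rightarrow y(a)$, and $y(a)>b$ has probability $a/b$. Let $z_n(a)=(\tau_{X_n(t_n(a))}/t_n)^\an$. By the Markov property at time $t_n(a)$,
\[
y_n(a)^{1/\an}=a^{1/\an}+z_n(a)^{1/\an}e',
\]
where $e'$ is a standard exponential. Hence $z_n(a)-y_n(a)\to0$ in probability, which gives (a).

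If $\bar S_n(s)>a$, then $X_n(t_n(a))\in\rr(sr_n)$, so $f_n^{-\an}M_n(\rho_n(s))>a$ up to a negligible event, by (a). Conversely, suppose that the last inequality holds and let $a'<a$. The first holding time at a vertex with $\tau_x>t_n(a)$ then gives $\bar S_n(s)>a'$, up to a negligible event. This proves (b).

If $y_n(a)>b$, then $X_n$ does not jump between $t_n(a)$ and $t_n(b)$. If $y_n(a)\le b$, then $z_n(a)<b<z_n(b)$ up to a negligible event, so the two positions differ. This proves (c).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Let $v<u<v'$. In any mode in which \eqref{upper} holds, \eqref{lower} and \eqref{upper} show that, outside a negligible event,
\begin{equation}\label{sandwich}
\begin{aligned}
\rho_n(s)>T+\delta,\quad M_n(T)>u\quad&\text{imply}\quad\bar S_n(s)>v,\\
\rho_n(s)\le T,\quad M_n(T)\le u\quad&\text{imply}\quad\bar S_n(s)\le v'.
\end{aligned}
\end{equation}

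\emph{Sufficiency.} In each of the three cases, \eqref{maxconv} and \eqref{upper} hold in the required mode. Use the first line of \eqref{sandwich} with $T=s-2\delta$ and the second with $T=s+\delta$. Together with R and \eqref{maxconv}, this gives convergence of the finite dimensional distributions. The processes are nondecreasing and $W$ is stochastically continuous, so $M_1$ convergence follows \cite[Theorem 12.12.3]{Whitt}.

\emph{Necessity.} Each mode implies annealed convergence. Take a subsequence along which $\rho_n(s)$ converges in law to some $\rho\in[0,\infty]$. Under $\mathbf P$, $M_n$ is independent of $\rho_n(s)$. So \eqref{sandwich}, applied on a fine finite grid of values of $T$, gives $\mathbf P(\bar S_n(s)\le u)\to\E e^{-\rho/u}$. This equals $e^{-s/u}$ for all $u$, whence $\rho=s$. Thus R holds.

Next let $F_n=\pp(\bar S_n(T+1)\le1)$ and take marks in $(2,3]$. Let $1<u<2$ and $0<\delta<1/2$. By R and \eqref{lower}, which is uniform in the landscape,
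\[
F_n(\btau^A)\le\pp\big(M_n(T+1-2\delta)\le u,\ \rr^T\cap A=\emptyset\big)+o(1),
\]
where $M_n$ refers to $\btau$. The right side has mean $e^{-(T+1-2\delta)/u}(1-\pi(A))+o(1)$. Letting $u\to1$ and $\delta\to0$ shows that $F_n$ is $T$-sensitive at $e^{-T-1}$. Proposition \ref{nec} gives I in case (ii) and Q in case (iii).

\emph{The topology.} If $\an\log f_n\to0$, apply Lemma \ref{J1a}. Conversely, suppose that the convergence holds in $J_1$. By R we have $M_n(\rho_n(1))\Rightarrow W(1)$ under $\mathbf P$. Comparing with Lemma \ref{J1b}(b) gives $f_n^\an\to1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Markov's inequality gives $\pp(\Sigma_n(T,u)>t_n(v)\mid Y_n)\le\sum_x\chi_x$. So S implies that \eqref{upper} holds almost surely, and sufficiency follows from Lemma \ref{J1a}. Now assume almost sure $J_1$ convergence.

\emph{Step 1: R and Q.} By Lemma \ref{J1b}(b), for all $s,u>0$,
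\begin{equation}\label{avoid}
\pp\big(\rr(sr_n)\cap D_u=\emptyset\big)\longrightarrow e^{-s/u}\qquad P\text{-a.s.}
\end{equation}
Taking the mean gives $\E e^{-\rho_n(s)/u}\to e^{-s/u}$, and R follows. Let $F_n$ be the left side of \eqref{avoid} with $s=T+1$ and $u=1$. For marks in $(1,2]$, R gives $EF_n(\btau^A)\le e^{-T-1}(1-\pi(A))+o(1)$. So Proposition \ref{nec} yields Q.

\emph{Step 2: \eqref{upper} holds almost surely.} Let $u<v$. By Lemma \ref{J1b}(a),
\[
U_n:=\pp\big(S_n(H(D_u))>t_n(v)\big)\longrightarrow0\qquad P\text{-a.s.}
\]
Obtain $\btau^\circ$ from $\btau$ by resampling the depths on $D_u$ from their law conditioned on $\xi_x\le u$. Then $\btau^\circ$ is independent of $D_u$. Let $V_n$ be the $\pp$-probability that $\sum_{i<\theta^T}\tau^\circ_{Y_n(i)}e_i>t_n(v)$. It dominates the probability in \eqref{upper}. If this event occurs and $\rr^T$ avoids $D_u$, then $S_n(H(D_u))>t_n(v)$. Therefore, for some $c>0$ and all large $n$,
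\[
E[U_n\mid\btau^\circ]\ge P(\xi_0\le u)^{T/b_n}V_n\ge cV_n .
\]
It follows that $P(U_n>c\ep/2)\ge(c\ep/2)P(V_n>\ep)$. The left side is summable, so $V_n\to0$ almost surely.

\emph{Step 3: S.} Integrating out the $e_i$ gives $\E[e^{-\Sigma_n(T,u)/t_n(v)}\mid Y_n]\le(1+\sum_x\chi_x)^{-1}$. By Step 2, applied at a level between $u$ and $v$, we get almost surely
\[
J_n:=\E\Big[1\wedge\sum_x\chi_x\Big]\le2\,\E\big[1-e^{-\Sigma_n(T,u)/t_n(v)}\big]\longrightarrow0 .
\]
Choose $\delta_n\to0$ with $\sum_nP(J_n>\delta_n)<\infty$, and let $\chi'_x=\chi_x\inc{\E\chi_x\le\delta_n}$. Since $\E\chi_x\le J_n$, almost surely $\chi'=\chi$ for large $n$.

Let $\mathcal Q_n$ be the set of families $q=(q_x)$ of laws for the depths, indexed by the support of $h$, whose relative entropies $\operatorname{Ent}(q_x)$ with respect to the true law are finite. Put
\[
I(q)=2\sum_x\operatorname{Ent}(q_x),\qquad\Theta(q)=\sum_x\int\chi'_x\,dq_x .
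\]
Suppose that $\E[1\wedge\Theta(q)]\ge\ep$. Under $\bigotimes_xq_x$, the variable $\E[1-\prod_x(1-\chi'_x)]$ has mean at least $\ep/2$, and variance at most $\delta_n$ by \eqref{var}. It is bounded above by $J_n$. So for $n\ge n_0(\ep)$ this product measure gives probability at least $1/2$ to $\{J_n\ge\ep/4\}$. The entropy inequality then yields $P(J_n\ge\ep/4)\ge e^{-I(q)}/4$.

Hence Lemma \ref{dual} applies. By the Gibbs variational principle, its conclusion reads
\[
\log E\exp\Big(\frac{\lambda_n}2\sum_x\E[w_n\chi'_x]\Big)=o(\lambda_n).
\]
Chernoff's bound and the Borel--Cantelli lemma give S.
\end{proof}

\section{Extremal aging}\label{scAging}

For $0<a<b$ consider the correlation function
\[
R_n(a,b)=\pp\big(X_n(a^{1/\an}t_n)=X_n(b^{1/\an}t_n)\big).
\]
The next theorem requires no analogue of Conditions 1 and 2 of \cite{Gun}. It does not require R either, so it applies even when the clock does not converge to $W$.

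\begin{theorem}\label{thm3}
Assume Conditions A and G, and fix $0<a<b$. Then $R_n(a,b)\to a/b$
\begin{itemize}
\item[(i)] always in the annealed sense;
\item[(ii)] in probability if and only if I holds;
\item[(iii)] almost surely if and only if Q holds.
\end{itemize}
In the setting of Theorem \ref{thm2}, where G and \eqref{A2} are not assumed, R, Q and S imply that $R_n(a,b)\to a/b$ almost surely.
\end{theorem}

In particular, under A and G, aging for one pair $(a,b)$ implies aging for all pairs.

\begin{proof}
The last assertion follows from Theorem \ref{thm2} and Lemma \ref{J1b}(c). For the others we use that $q_t(x)=\pp_x(X_n(t)=x)$ is nonincreasing in $t$, because $X_n$ is reversible.

\emph{Sufficiency.} Let $Z_a=Y_n(H(D_a))$. We show that $\{X_n(t_n(a))\ne Z_a\}$ is negligible. Put $a_j=a+j\eta$ for a small $\eta>0$, and let $z=Z_{a_{-2}}$. Let $\Omega_n$ be the event that $z\in\rr^T$, that $\xi_z>a_2$, and that none of the next $\lfloor\delta/b_n\rfloor$ vertices discovered lies in $D_{a_{-2}}$. On this event $z=Z_a$. Its indicator is a $(T+\delta,a_{-2})$-observable. So by Lemma \ref{selfav}, in the relevant mode,
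\[
\pp(\Omega_n)\longrightarrow(1-e^{-T/a_{-2}})\,\frac{a_{-2}}{a_2}\,e^{-\delta/a_{-2}} .
\]
The limit is close to one if $T$ is large and $\delta,\eta$ are small.

Let $\varsigma$ be the time at which $X_n$ reaches $z$, and consider the walk restarted at that moment. By Lemma \ref{deep} and Proposition \ref{shallow}, the following holds on $\Omega_n$ outside a negligible event. First, $\varsigma\le t_n(a_{-1})$. Second, before step $\theta^\delta$ of the restarted walk, $X_n$ spends more than $t_n(a_1)$ at $z$ and at most $t_n(a_{-1})$ elsewhere. Write $t=t_n(a)$. Since $t_n(a_{-1})\ll t\ll t_n(a_1)$, the time spent away from $z$ during $[\varsigma,\varsigma+2t]$ is then $o(t)$.

For $s\le t$ we have $1-q_s(x)\le t^{-1}\int_t^{2t}(1-q_{s'}(x))\,ds'$. The strong Markov property at $\varsigma$ therefore gives
\begin{align*}
\pp(X_n(t)\ne z)&\le\pp(\varsigma>t)+\frac1t\,\E\Big[\int_t^{2t}\inc{X_n(\varsigma+s)\ne z}\,ds;\ \varsigma\le t\Big]\\
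&\le2\,\pp(\Omega_n^c)+o(1).
\end{align*}
This proves the claim.

Now $Z_a=Z_b$ if and only if $\xi_{Z_a}>b$. The indicator of $\{Z_a\in\rr^T,\ \xi_{Z_a}>b\}$ is a $(T,a)$-observable, and its annealed mean tends to $(1-e^{-T/a})a/b$. We conclude by Lemma \ref{selfav} and \eqref{maxconv}, letting $T\to\infty$.

\emph{Necessity.} By Proposition \ref{nec} it suffices to show that $R_n(a,b)$ is $T$-sensitive at $a/b$ for every $T$. Fix $a<a'<u_1<u_2<b'<b$ and run the process in the landscape $\btau^A$. The sets $D_u$ and the maxima $M_n$ below refer to $\btau$. In $\btau^A$, the vertices deeper than level $b'$ are those of $D_{b'}$, and the vertices deeper than level $a'$ are those of $D_{a'}\cup A$.

With $s=t_n(b)-t_n(a)$ we have $R_n(a,b)=\E\,q_s(X_n(t_n(a)))$. For $x\notin D_{b'}$ and $K>1$,
\[
q_s(x)\le\frac1s\int_0^sq_{s'}(x)\,ds'\le\frac{(b')^{1/\an}g_nG^K_n(x)}s+\pp_x\big(S_n(\theta^K)\le s\big).
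\]
The first term on the right tends to $0$ uniformly, by G. If the process visits more than $K/b_n$ vertices between $t_n(a)$ and $t_n(b)$, then $S_n(\theta^K)\le t_n(b)$. Using \eqref{lower}, we obtain
\begin{equation}\label{Rup}
R_n(a,b)\le\pp\big(X_n(t_n(a))\in D_{b'}\big)+\pp\big(M_n(K-1)\le2b\big)+o(1).
\end{equation}

For $U\subset\vn$ let $\kappa(U)=b_n\min\{j:x_j\in U\}$. Apply Lemma \ref{deep} at the hitting time of $D_{a'}\cup A$. Outside an event of uniformly vanishing probability, $X_n(t_n(a))\in D_{b'}$ implies $\kappa(D_{b'})\le\kappa(D_{a'}\cup A)+\delta$. The last event is contained in
\[
\{\kappa(D_{b'})\le\kappa(D_{a'})+\delta\}\setminus\{\kappa(A)\le T,\ \kappa(D_{b'})=\kappa(D_{a'})>T+\delta\},
\]
where the second set is a subset of the first. Under $\mathbf P$, the pair $(\kappa(D_{a'}),\kappa(D_{b'}))$ is independent of $Y_n$, and $\kappa(A)\le T$ has probability $\pi(A)$. Hence the mean of the right side of \eqref{Rup} is at most
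\[
\frac{a'+\delta}{b'}-\frac{a'}{b'}\,e^{-(T+\delta)/a'}\,\pi(A)+e^{-(K-1)/(2b)}+o(1).
\]
Letting $a'\to a$, $b'\to b$, $\delta\to0$ and $K\to\infty$ gives \eqref{sens} with $c=(a/b)e^{-T/a}$.
\end{proof}

We now compare with the hypotheses of \cite{Gun}, where $r_n=f_n/b_n$. Let $G_k(0,x)$ be the expected number of visits of $Y_n$ to $x$ before step $k$. Conditions C and D there, with the normalization $\mathcal K_r=1$, contain the following statements.
\begin{itemize}
\item[(C)] Let $\rho>0$. For almost every sequence of independent Bernoulli sets $A_n\subset\vn$ of density $\rho b_n$, the law of $H(A_n\setminus\{0\})/r_n$ converges to the exponential law of rate $\rho$.
\item[(D)] $\an\log f_n\to0$. Moreover, there are positive $\lambda_n$, $c$ and $\mathcal K$ such that $\sum_ne^{-c\lambda_nf_n}<\infty$ and $\sum_x(e^{\lambda_nG_{Tr_n}(0,x)}-1)\le\mathcal K\lambda_nTr_n$ for all $T$ and large $n$.
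\end{itemize}

\begin{corollary}
Assume A, (C) and (D). If $\sum_nb_n<\infty$, then almost surely $\bar S_n\Rightarrow W$ in $J_1$ and $R_n(a,b)\to a/b$. If $\sum_nb_n=\infty$, then both almost sure statements fail, the first even in $M_1$.
\end{corollary}

\begin{proof}
Let $\sum_nb_n<\infty$. Then $0\notin A_n$ eventually. So (C) gives \eqref{avoid} for the landscape with $P(\xi_x>u)=1\wedge(b_n/u)$. Step 1 of the proof of Theorem \ref{thm2} yields R and Q, which depend on the landscape only through $b_n$.

Return to the given landscape, and let $k_x$ be as in Proposition \ref{shallow}. Put $V=\sum_xG_{(T+1)r_n}(0,x)k_x$. By (D), $\log Ee^{\lambda_nV}\le C_1\mathcal K(T+1)\lambda_nf_n$, so $V/f_n$ is almost surely bounded. Since
\[
\pp\big(\Sigma_n(T,u)>t_n(v)\big)\le\pp\big(\theta^T>(T+1)r_n\big)+(u/v)^{1/\an}V/f_n,
\]
the estimate \eqref{upper} holds almost surely. Now apply Lemmas \ref{J1a} and \ref{J1b}(c).

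If $\sum_nb_n=\infty$, then almost surely $\xi_0>2b$ for infinitely many $n$. Along these $n$, the first holding time exceeds $t_n(b)$ with probability tending to one. Then $R_n(a,b)\to1$ and $\pp(\bar S_n(1)\le b)\to0$ along the same $n$.
\end{proof}

\begin{remark}
Summability of $b_n$ is not assumed in \cite{Gun}, and it does not follow from the conditions there. For example, take the complete graph on $n$ vertices, with $b_n=n^{-1/2}$, $f_n=1$ and $\lambda_n=\frac14\log n$.
\end{remark}

\section{Extremal aging for transitive graphs and the Random Energy Model}\label{scTrans}

In this section the graphs $\mathcal G_n$ are vertex-transitive. Let $p_k=\pp(Y_n(k)=0)$, and choose the scales
\[
f_n=G^1_n(0),\qquad r_n=\min\{k\in\mathbb N:\E|\rr(k)|\ge1/b_n\},\qquad\nu_n=\frac{b_n}{p_{2r_n}} .
\]
One may think of $\nu_n$ as the number of deep traps in the region over which the walk has spread by the time it finds one.

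\begin{theorem}\label{thm4}
Assume Condition A. Then G holds, and so $R_n(a,b)\to a/b$ in the annealed sense. Each of the two statements $R_n(a,b)\to a/b$ and $\bar S_n\Rightarrow W$ in $M_1$
\begin{itemize}
\item[(i)] holds in probability if and only if $\nu_n\to\infty$;
\item[(ii)] holds almost surely if and only if
\begin{equation}\label{two}
\sum_nb_n<\infty\qquad\text{and}\qquad\sum_ne^{-\ep\nu_n}<\infty\ \text{ for all }\ep>0,
\end{equation}
provided that the degrees are uniformly bounded or that $\mathcal G_n$ is the hypercube $\{-1,1\}^n$.
\end{itemize}
\end{theorem}

\begin{remark}
On $\Z$ the sequence $\nu_n$ is bounded, so aging holds only in the annealed sense. On $\Z^2$ we have $\nu_n\asymp\log(1/b_n)$, so aging is almost sure if and only if $\sum_nb_n^\ep<\infty$ for all $\ep>0$. On $\Z^d$ with $d\ge3$ the criterion is $\sum_nb_n<\infty$.
\end{remark}

The random hopping time dynamics of the REM is the trap model on $\{-1,1\}^n$ with $\tau_x=\exp(\beta_n\sqrt n\,\mathcal N_x)$, where the $\mathcal N_x$ are independent standard Gaussians. For $\an\to0$, the scales used in \cite{Gun} are
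\[
t_n=e^{\an\beta_n^2n},\qquad r_n=\an\beta_n\sqrt{2\pi n}\,e^{\alpha_n^2\beta_n^2n/2}.
\]

\begin{theorem}\label{thm5}
For the REM with these scales, suppose that $1\ll r_n\ll2^n$. Then $\bar S_n\Rightarrow W$ in $J_1$ and $R_n(a,b)\to a/b$, both in probability. Each of them holds almost surely if and only if
\[
\sum_n\frac1{r_n}<\infty\qquad\text{and}\qquad\sum_ne^{-\ep2^n/r_n}<\infty\ \text{ for all }\ep>0 .
\]
\end{theorem}

\begin{remark}
The range treated in \cite{Gun} is $n\log n\ll r_n\le2^{(1-\ep)n}$. Theorem \ref{thm5} extends the almost sure statement up to $r_n=o(2^n/\log n)$, the sufficient condition found in \cite{Gay10} for $\alpha>0$, and shows that it fails for $r_n\asymp2^n/\log n$. With landscapes independent in $n$, it also fails for $r_n=n\log n\log\log n$.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm4}]
By Theorems \ref{thm1} and \ref{thm3}, it is enough to examine Conditions G, R, I and Q.

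\medskip
\noindent{\bf Condition G:} Let $\theta_m$ be the step at which the $(m+1)$-st vertex is discovered, and let $G(m)$ be the expected number of visits to $0$ before $\theta_m$. It suffices to prove that on every transitive graph
\begin{equation}\label{doubling}
G(m')\le C\,\frac{m'}m\,G(m)\qquad\text{for }1\le m\le m'<|\vn|/2,
\end{equation}
with an absolute constant $C$. Put $s=2G(m)\ge2$ and $K=48m'/m$. If $\sum_kp_k\le Ks$, there is nothing to prove. Otherwise let $\mathsf P$ be the transition matrix, and choose $z\in(0,1)$ such that $g=(1-z\mathsf P)^{-1}$ satisfies $g(0,0)=Ks$. Define
\[
\varrho(x,y)=g(0,0)-g(x,y)=Ks\,\big(1-\E_xz^{H(\{y\})}\big).
\]
This is an invariant metric, the triangle inequality being a consequence of the strong Markov property.

First we show that neighbors are at $\varrho$-distance at most $2$. Write $g=1+z\mathsf P+g_2$, where $g_2=z^2\mathsf P^2g$. The kernel $g_2$ is positive semidefinite with constant diagonal, so $g_2(x,y)\le g_2(x,x)$. Let $d$ be the degree. Since $z^2(1-\lambda)\le1-z\lambda$ for $\lambda\in[-1,1]$, the spectral theorem gives
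\[
\frac1d\sum_{y\sim x}\big(g_2(x,x)-g_2(x,y)\big)=\big((1-\mathsf P)g_2\big)(x,x)\le\mathsf P^2(x,x)=\frac1d .
\]
Each summand is thus at most $1$, and $\varrho(x,y)\le2$ for $x\sim y$.

Next we show that closed $\varrho$-balls of radius $s$ have more than $m$ points. The process $\varrho(0,Y_n(k))-\#\{i<k:Y_n(i)=0\}$ is a supermartingale. By optional stopping, the walk leaves the ball around $0$ by step $\theta_m$ with probability at most $G(m)/s=1/2$. On the complementary event it has found $m+1$ points of the ball.

Let $U$ be the ball of radius $Ks/4$ around $0$. It is finite, because $g(0,\cdot)$ is summable. We claim that $|U|>2m'$. This is clear if $U=\vn$. Otherwise a path from $0$ to the complement of $U$ contains a point $y_i$ with $\varrho(0,y_i)\in[4is,(4i+1)s]$ for each integer $i\ge0$ with $4i+2\le K/4$. There are at least $2m'/m$ such $i$. The balls of radius $s$ around the $y_i$ are disjoint and contained in $U$, which proves the claim.

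Kill the walk with probability $1-z$ at each step. Each point of $U$ is visited with probability at least $3/4$. So with probability at least $1/2$ the killed walk visits at least half of $U$, hence more than $m'$ vertices. With probability at least $3/4$ it visits $0$ at most $4Ks$ times. By \eqref{submult} we get $G(m')\le16Ks$, which is \eqref{doubling}.

\medskip
\noindent{\bf Conditions R and I:} Write $r=r_n$, $\gamma(k)=G_k(0,0)$ and $\gamma=\gamma(r)$. The sequence $\bar p_k=\max_x\pp(Y_n(k)=x)$ is nonincreasing, and $\bar p_{2k}=p_{2k}$. Decomposing at first visits gives
\begin{equation}\label{first}
\frac{G_k(0,x)}{\gamma(k)}\le\pp(x\in\rr(k))\le\frac{G_{k+l}(0,x)}{\gamma(l)},\qquad\E|\rr(k)|^2\le2\big(\E|\rr(k)|\big)^2 .
\end{equation}
Summing over $x$, we get $k/\gamma(k)\le\E|\rr(k)|\le(k+l)/\gamma(l)$. In particular,
\begin{equation}\label{scale}
b_n/2\le\gamma/r\le2b_n .
\end{equation}
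Also $p_{2k}\le\gamma/k$ for $1\le k\le r/2$, by monotonicity.

Suppose that $\nu_n\to\infty$, so that $p_{2r}=o(\gamma/r)$. By the spectral theorem, $k\mapsto p_{2k}$ is log-convex. Interpolating with the bound $p_{2k}\le\gamma/k$ gives $\bar p_{\lfloor\delta r\rfloor}=o(\gamma/r)$ for every $\delta>0$. Hence $\gamma(sr)\sim\gamma$ for all $s>0$, and $\E\rho_n(s)\to s$.

For each $j$, $|\rr(sr)|$ is at most a sum of $j$ independent copies of $|\rr(\lceil sr/j\rceil)|$. After multiplication by $b_n$, this sum has mean $s+o(1)$ and variance at most $2s^2/j+o(1)$. Thus $\E(\rho_n(s)-s)_+\to0$. Together with the convergence of the mean, this gives R. Next, for an integer $K>T$, \eqref{first} yields
\[
b_n\sum_xh_x^2\le2T\,\pp(\theta^T>Kr)+\frac{b_n}{\gamma^2}\sum_{i<2(K+1)r}(i+1)p_i .
\]
Splitting the last sum at $i=\delta r$ shows that it is $o(r\gamma)$. So I holds.

For the converse we prove the following. If $\bar p_{\lfloor r/2\rfloor}\le Kp_{2r}$, then there are $T,c>0$, depending only on $K$, such that
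\begin{equation}\label{l2low}
b_n\sum_{x\notin B}(h^w_x)^2\ge\frac c{\nu_n}\qquad\text{whenever }1-\E w_n\le c\text{ and }b_n|B|\le c.
\end{equation}
Let $\mu$ be the law of $Y_n(k)$, with $k$ uniform on $\{\lfloor r/2\rfloor,\dots,r-1\}$. Two independent such times have the same parity with probability at least $1/2$, so $\sum_x\mu(x)^2\ge p_{2r}/2$. Also $\mu\le Kp_{2r}$. Therefore $U=\{x:\mu(x)\ge p_{2r}/4\}$ satisfies $\mu(U)\ge1/(4K)$ and $b_n|U|\le4\nu_n$. By \eqref{first} and \eqref{scale}, we have $b_n\E|\rr(r)\cap U|\ge1/(16K)$ and $\E\rho_n(1)^2\le8$. Since $\rr(r)\subset\rr^T$ when $\rho_n(1)\le T$,
\[
b_n\sum_{x\in U\setminus B}h^w_x\ge\frac1{16K}-\frac8T-T(1-\E w_n)-b_n|B| .
\]
For large $T$ and small $c$, the Cauchy--Schwarz inequality gives \eqref{l2low}.

We always have $\bar p_{\lfloor r/2\rfloor}\le\gamma/\lfloor r/4\rfloor\le C\nu_np_{2r}$. So if $\nu_n$ is bounded along a subsequence, \eqref{l2low} with $w_n=1$ and $B=\emptyset$ shows that I fails. This completes the proof of (i).

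\medskip
\noindent{\bf A heat kernel bound:} For the graphs in (ii) we claim that
\begin{equation}\label{heat}
\bar p_k\le C\Big(k^{-3/2}+\frac rk\,p_{2r}\Big),\qquad1\le k\le r .
\end{equation}
By monotonicity the bound then extends to $k\le Kr$, with $C$ depending on $K$.

On the hypercube,
\begin{equation}\label{cube}
p_{2k}=2^{-n}\sum_j\binom nj\Big(1-\frac{2j}n\Big)^{2k}\le2\Big(\frac{1+e^{-4k/n}}2\Big)^n\le C\big(k^{-3/2}+2^{-n}\big).
\end{equation}
Indeed, the middle bound is at most $2e^{-c\sqrt k}$ for $k\le n^2$, and at most $C2^{-n}$ for $k>n^2$. As $p_{2r}\ge2^{-n}$, \eqref{heat} follows.

For bounded degree, let $v(j)$ be the volume of a ball of radius $j$ in the graph metric, and let $L=\lceil\sqrt r\,\rceil$. We use two known facts about transitive graphs.
\begin{itemize}
\item There is a constant $C_0$ such that if $j\ge C_0$ and $v(j)\le j^3/C_0$, then $v(m)\le C_0(m/j)^2v(j)$ for all $m\ge j$ \cite[Corollary 1.5]{TT21}.
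\item A set $A$ with $|A|\le v(j)/2$ has at least $c|A|/j$ boundary edges. See \cite{CSC93} for Cayley graphs and \cite[Section 5]{TT20} for the general case.
\end{itemize}
The first gives $v(j)\ge c\min\{j^3,(j/L)^2v(L)\}$ for $1\le j\le L$. Let $\mathcal E(\phi)=\langle\phi,(1-\mathsf P)\phi\rangle$. For a probability vector $\phi$, apply the second fact and Cheeger's inequality to $(\phi-2/v(j))_+$. This gives
\[
\|\phi\|_2^2\le Cj^2\mathcal E(\phi)+4/v(j).
\]
Let $\phi_t$ be the law at time $t$ of the rate one continuous time walk, and let $m(t)=\|\phi_t\|_2^2$. Since $m'(t)=-2\mathcal E(\phi_t)$,
\[
m(t)\le4/v(j)+e^{-t/(Cj^2)}m(t/2).
\]
Take $j=\lceil\eta\sqrt t\,\rceil$, with $\eta$ so small that the exponential is at most $1/4$ for $t\ge\eta^{-2}$. Induction over dyadic scales gives $m(t)\le C(t^{-3/2}+r/(tv(L)))$ for $t\le r$. Since $p_{2k}\le Cm(k/2)$, we obtain
\[
\bar p_k\le C\Big(k^{-3/2}+\frac r{k\,v(L)}\Big),\qquad 1\le k\le r.
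\]

If $v(L)>L^3/C_0$, the first term dominates and \eqref{heat} holds. Otherwise $v(2L)\le4C_0v(L)$ for large $n$. The function $\phi=(2L-\operatorname{dist}(0,\cdot))_+$ then satisfies $\mathcal E(\phi)\le CL^{-2}\|\phi\|_2^2$. By Jensen's inequality for its spectral measure,
\[
c\|\phi\|_2^2\le\langle\phi,\mathsf P^{2r}\phi\rangle\le p_{2r}\|\phi\|_1^2\le p_{2r}\,v(2L)\,\|\phi\|_2^2 .
\]
So $1/v(L)\le Cp_{2r}$, and \eqref{heat} holds again.

\medskip
\noindent{\bf Condition Q implies \eqref{two}:} We have $h^w_0=\E w_n\to1$. So for large $n$, either $0\in B_n$, or $b_n\psi(\lambda_n/2)\le\lambda_n$ and hence $b_n\le e^{-\lambda_n/4}$. Thus $\sum_nb_n<\infty$.

For those $n$ with $p_{2r}\ge r^{-3/2}$, the bound \eqref{heat} allows us to use \eqref{l2low}. Since $\psi(s)\ge s^2/2$, Q gives $\nu_n\ge\lambda_n$ for all large such $n$. For the other $n$ we have $\nu_n\ge b_nr^{3/2}\ge b_n^{-1/2}$, so $e^{-\ep\nu_n}=O(b_n)$. The second series in \eqref{two} therefore converges.

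\medskip
\noindent{\bf \eqref{two} implies Condition Q:} Since $\nu_n\to\infty$, R holds. Fix $T$ and an integer $K\ge T+2$. Then $w_n=\inc{\theta^T\le(K-1)r}$ are weights, and $h^w_x\le G_{Kr}(0,x)/\gamma$ by \eqref{first}. Let $h_{(1)}\ge h_{(2)}\ge\cdots$ be the values of $h^w$ in decreasing order.

Split the Green's function at an integer $k\ge1$. The first part has total mass $k$. For the second we use \eqref{heat}, together with $\gamma\ge1$ and $rp_{2r}\le2\gamma/\nu_n$. This gives
\[
h_{(j)}\le\frac k{j\gamma}+\frac C{\sqrt k}+\frac C{\nu_n}\Big(1+\log_+\frac rk\Big).
\]
Choose $k=\lceil\gamma(j^{2/3}+j/\nu_n)\rceil$ and write $\varphi(y)=1+\log_+(1/y)$. By \eqref{scale},
\begin{equation}\label{rearr}
h_{(j)}\le C\max\big\{j^{-1/3},\ \nu_n^{-1}\varphi(b_nj/\nu_n)\big\}.
\end{equation}

By \eqref{two} and the diagonal argument, there are $\ep_n\to0$ with $\sum_ne^{-\ep_n^2\nu_n}<\infty$, and integers $j_n\to\infty$ with $j_n\le\log(1/b_n)$ and $\sum_nb_nj_n<\infty$. Let $B_n$ carry the $j_n$ largest values of $h^w$, and put
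\[
\lambda_n=\min\big\{\ep_n\nu_n,\ j_n^{1/6}\log(1/b_n)\big\}.
\]
This sequence is admissible. As $\psi(s)\le s(e^s-1)$, it remains to show that
\[
b_n\sum_{j>j_n}h_{(j)}\big(e^{\lambda_nh_{(j)}}-1\big)\longrightarrow0 .
\]

The indices $j\le b_n^{-1/2}$ for which the first term in \eqref{rearr} is the larger contribute at most $b_n^{1/2}\exp(Cj_n^{-1/6}\log(1/b_n))$, which tends to $0$. The indices $j\le\nu_n/b_n$ for which the second term is the larger contribute at most
\[
C\int_0^1\varphi(y)\big(e^{C\ep_n\varphi(y)}-1\big)\,dy\longrightarrow0 .
\]
For all remaining indices, $\lambda_nh_{(j)}\le C\max\{\ep_n,\,b_n^{1/6}\log^2(1/b_n)\}\to0$, while $b_n\sum_jh_{(j)}\le T$. This proves Q, and (ii) follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm5}]
Take $g_n=t_n$ and $b_n=1/r_n$. Let $z=\an\beta_n\sqrt n$, which tends to infinity. Then $P(\xi_x>u)=P(\mathcal N_x>s)$ with $s=z+z^{-1}\log u$, while
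\[
\frac{b_n}u=\frac{e^{z^2/2-sz}}{z\sqrt{2\pi}} .
\]
The Gaussian tail asymptotics give \eqref{A1}. For \eqref{A2}, bound $P(\mathcal N_x>s)$ by $e^{-s^2/2}/(s\sqrt{2\pi})$ if $s\ge z/2$, by $e^{-s^2/2}$ if $0\le s<z/2$, and by $1$ if $s<0$.

For $k\ge1$ we have $p_k\le1/n$. Together with \eqref{cube}, this gives $\gamma(k)\to1$ whenever $1\le k=o(2^n)$. So the step scale of Theorem \ref{thm4} is asymptotic to $1/b_n$. By \eqref{cube} and $p_{2k}\ge2^{-n}$,
\[
c\min\{b_n^{-1/2},\,b_n2^n\}\le\nu_n\le b_n2^n .
\]
Hence $\nu_n\to\infty$, so R and I hold. Moreover Q, which is equivalent to \eqref{two}, is equivalent to the convergence of the two series in the statement.

Finally, by R and $\gamma((T+1)r_n)\to1$, we have $\pp(\ell^T_0=1)\to1$. By \eqref{submult}, $G^T_n(0)\to1$, so G holds with $f_n=1$. Theorems \ref{thm1} and \ref{thm3} complete the proof.
\end{proof}

\end{document}
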